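\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{{\bf Theorem}}
\newtheorem{corollary}[subsection]{{\bf Corollary}}
\newtheorem{proposition}[subsection]{{\bf Proposition}}
\newtheorem{lemma}[subsection]{{\bf Lemma}}
\theoremstyle{remark}
\newtheorem{example}[subsection]{{\it Example}}
\numberwithin{equation}{section}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Bt}{\tilde{B}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Eh}{\hat{E}}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\piv}{piv}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
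\newcommand{\cwedge}{\curlywedge}
\begin{document}
\title{Bogomolov multipliers of rings and a problem of Bass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Bass asked whether $\K_2$ of every ring is generated by the Milnor elements attached to pairs of commuting matrices, and Moravec identified the obstruction as a Bogomolov multiplier. We prove that the answer is positive for all commutative rings and negative in general, even for finite rings. The Bogomolov multiplier of any group is a direct summand of that of its integral group ring, and every abelian group is the Bogomolov multiplier of a ring. The unramified Brauer group of a finite $p$-group $G$ is the dual of $\K_2(\F_pG)$ modulo Milnor elements.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
This paper answers a question of Bass on generators of $\K_2$ by means of an invariant that comes from birational geometry. Let $V$ be a faithful complex representation of a finite group $G$. Saltman \cite{Sal84} used the unramified Brauer group of $V/G$ to show that this quotient need not be stably rational. Bogomolov \cite{Bog88} identified that group with the group $\B_0(G)$ of classes in $\HH^2(G,\QZ)$ that vanish on all abelian subgroups. Moravec \cite[Theorem 3.2]{Mor12} proved that
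$$\B_0(G)\cong\Hom(\Bt_0(G),\QZ),$$
where the {\it Bogomolov multiplier} $\Bt_0(G)$ is the quotient of $\HH_2(G,\Z)$ by the classes coming from abelian subgroups. This quotient makes sense for all groups. For finite groups it had already appeared in Oliver's work on ${\rm SK}_1$ \cite{Oli80}.

Now let $\Lambda$ be a ring. Two commuting matrices $A,B$ in the elementary group $\E(\Lambda)$ determine a {\it Milnor element} $A\star B\in\K_2\Lambda$, the commutator of their lifts to the Steinberg group. Bass \cite[Problem 3]{Den73} asked whether these elements always generate $\K_2\Lambda$. Moravec \cite[Section 7]{Mor12} showed that the quotient of $\K_2\Lambda$ by the Milnor elements is $\Bt_0\Lambda=\Bt_0(\E(\Lambda))$. He observed that it vanishes for $\Z$ and for commutative semilocal rings, where $\K_2$ is generated by Steinberg symbols \cite{Mil71,Ste73}. The relation between K-theory and commuting automorphisms was studied in depth by Grayson \cite{Gra79,Gra95}. We know of no earlier solution for general commutative rings, and of no earlier counterexample.

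\smallskip

We first settle the commutative case. By Theorem \ref{t:comm}, {\it if $R$ is any commutative ring, then every element of $\K_2R$ is a single Milnor element}. The proof is a matrix computation that reduces the statement to Quillen's theorem on polynomial rings over $\Z$. We deduce that $\Bt_0\Lambda\cong\Bt_0(\Lambda[t])$ for every ring $\Lambda$ (Theorem \ref{t:homotopy}).

\smallskip

Without commutativity the answer is negative. For a group $G$ and a commutative ring $R$ there is a natural map
$$\iota:\Bt_0(G)\longrightarrow\Bt_0(RG).$$
We prove that {\it for $R=\Z$ and every group $G$, the map $\iota$ is split injective} (Theorem \ref{t:split}). Every group with nontrivial Bogomolov multiplier therefore gives a counterexample to Bass' problem. The map $\iota$ is not always onto (Example \ref{e:notonto}), and we do not determine its cokernel in general. It is an isomorphism when $R=\Z$ and $G$ is torsion-free nilpotent. From this we obtain that {\it every abelian group is isomorphic to $\Bt_0\Lambda$ for some ring $\Lambda$} (Theorem \ref{t:realize}).

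\smallskip

Finally we return to the unramified Brauer group. Theorem \ref{t:modular} states that {\it if $G$ is a finite $p$-group, then $\iota:\Bt_0(G)\to\Bt_0(\F_pG)$ is an isomorphism}. Moravec's duality thus takes the form
$$\B_0(G)\cong\Hom\bigl(\K_2(\F_pG)/\{\text{Milnor elements}\},\,\QZ\bigr).$$
In other words, for finite $p$-groups the Brauer obstruction to stable rationality and the obstruction in Bass' problem are dual to each other. The proof relies on a theorem of Garc\'ia-Rodr\'iguez, Jaikin-Zapirain and Jezernik \cite{GJJ17}, which locates $\B_0(G)$ in the abelianized unit group of $\F_pG$.

\section{Preliminaries and notations}

\noindent
We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$, and $\gamma_2(G)$ for the derived subgroup of $G$. Following \cite{Mor12}, let $G\cwedge G$ be the group generated by symbols $g\cwedge h$ with $g,h\in G$, subject to
\begin{equation}\label{eq:rel}
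gg'\cwedge h=({}^gg'\cwedge{}^gh)(g\cwedge h),\qquad g\cwedge hh'=(g\cwedge h)({}^hg\cwedge{}^hh'),
\end{equation}
and to $g\cwedge h=1$ whenever $[g,h]=1$. The kernel of the commutator map $G\cwedge G\to\gamma_2(G)$ is $\Bt_0(G)$.

A central extension $1\to Z\to\tilde G\to G\to1$ is a {\it CP extension} if commuting elements of $G$ have commuting lifts. In this case $g\cwedge h\mapsto[\tilde g,\tilde h]$ defines a homomorphism $G\cwedge G\to\tilde G$, which restricts to $\tau:\Bt_0(G)\to Z$.

\begin{lemma}[cf. {\cite[Theorem 4.2]{Mor12}}]\label{l:cover}
Every group has a CP extension for which $\tau$ is an isomorphism.
\end{lemma}
\begin{proof}
Write $G=F/N$ with $F$ free. Let $N_0$ be generated by the commutators of $F$ that lie in $N$. Then $F/N_0$ is a CP extension of $G$. By \cite[Proposition 3.8]{Mor12}, $\tau$ maps $\Bt_0(G)$ isomorphically onto $(\gamma_2(F)\cap N)/N_0$. This subgroup has a complement in $N/N_0$, because the quotient embeds in $F^{\rm ab}$ and is therefore free abelian. Factor out such a complement.
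\end{proof}

Rings are associative with 1, and our reference for $\K_2$ is \cite{Mil71}. The map $\Phi:\St(\Lambda)\to\E(\Lambda)$, $x_{ij}(a)\mapsto e_{ij}(a)$, is the universal central extension, with kernel $\K_2\Lambda$. If $I$ is an ideal, then the kernel of $\St(\Lambda)\to\St(\Lambda/I)$ is the normal closure of the $x_{ij}(a)$ with $a\in I$. Let $\M_0\Lambda$ be the subgroup generated by the Milnor elements, and put $\Eh(\Lambda)=\St(\Lambda)/\M_0\Lambda$. By \cite[Theorem 7.1]{Mor12} we have $\Bt_0\Lambda=\K_2\Lambda/\M_0\Lambda$.

The conjugation action of $\GL(\Lambda)$ on $\E(\Lambda)$ lifts uniquely to $\St(\Lambda)$. The lifted action is compatible with ring homomorphisms, and elementary matrices act by inner automorphisms. For an $n\times m$ matrix $z$, let $u(z)=\prod x_{i,n+j}(z_{ij})$. For an $m\times n$ matrix $z$, let $l(z)=\prod x_{n+i,j}(z_{ij})$. Both maps take sums to products. A matrix is {\it supported} on a set of indices if it agrees with the identity outside the corresponding block. The following facts are standard.

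\begin{lemma}\label{l:basic}
Let $\Lambda$ be a ring.
\begin{enumerate}
\item[(a)] $\GL(\Lambda)$ acts trivially on $\K_2\Lambda$. If $h\in\GL(\Lambda)$ commutes with $\Phi(x)$, then ${}^hx=x$ in $\Eh(\Lambda)$.
\item[(b)] Every element of $\M_0\Lambda$ is a Milnor element.
\item[(c)] If $h=h_1\oplus h_2$ with $h_1\in\GL_n(\Lambda)$ and $h_2\in\GL_m(\Lambda)$, then ${}^hu(z)=u(h_1zh_2^{-1})$ and ${}^hl(z)=l(h_2zh_1^{-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
A commutator in $\St(\Lambda)$ depends only on the images of its entries in $\E(\Lambda)$. Since $x_{ij}(a)=[x_{ik}(a),x_{kj}(1)]$ for any new index $k$, a matrix supported away from $i$ and $j$ fixes $x_{ij}(a)$. Hence $h$ acts on a given $x$ in the same way as the elementary matrix $hh^*$, where $h^*$ is a copy of $h^{-1}$ placed on new indices. This proves (a), since in the commuting case ${}^hx\,x^{-1}=hh^*\star\Phi(x)$.

For (b), note that $(A\star B)^{-1}=B\star A$. Given two Milnor elements, conjugate the second pair by a permutation matrix so that the lifts of the two pairs involve disjoint indices. Then $(A\star B)(A'\star B')=AA'\star BB'$.

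For (c), introduce a third block of size $m$. In block notation the Steinberg relations give $[u_{13}(z),u_{32}(z')]=u(zz')$. So ${}^hu(z)=[u_{13}(h_1z),u_{32}(h_2^{-1})]=u(h_1zh_2^{-1})$. The case of $l$ is the same.
\end{proof}

We also need Grayson's extension of $\star$ to arbitrary $g,h\in\GL(\Lambda)$, see \cite{Gra79}. Choose $h^*$ supported away from $g$ and $h$ with $hh^*\in\E(\Lambda)$. Let $\hat h\in\Eh(\Lambda)$ be a lift of $hh^*$, and put $g\star h={}^g\hat h\,\hat h^{-1}$. This element lifts $[g,h]$. By Lemma \ref{l:basic}(a), it is independent of the choices and is trivial if $[g,h]=1$. Choosing the matrices $h^*$ on new indices, we find
$${}^k(g\star h)={}^kg\star{}^kh,\qquad gg'\star h={}^g(g'\star h)(g\star h),\qquad g\star hh'=(g\star h)\,{}^h(g\star h').$$
Thus $\star$ satisfies \eqref{eq:rel}. Applied to $G\le\GL_1(RG)$, it gives the natural homomorphism $\iota:\Bt_0(G)\to\Bt_0(RG)$.

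\section{Commutative rings}

\noindent
We will express an element of $\K_2R$ as the discrepancy between lifts of two matrices over a polynomial ring that become conjugate after one element is inverted. The first lemma deals with such discrepancies. It is an elementary form of the link between localization and modules with an automorphism that is developed in \cite{Gra79}.

\begin{lemma}\label{l:monic}
Let $P_0$ be a commutative Noetherian domain and $P=P_0[y]$. Let $Y$ be an $n\times n$ matrix over $P$ whose determinant $f$ is monic up to sign. Suppose that $\tilde g,\tilde C\in\St(P)$ have images $g,C\in\GL_n(P)$ with $gY=YC$. Then the class of ${}^{Y^{-1}}\tilde g\cdot\tilde C^{-1}$ in $\Bt_0(P[1/f])$ lies in the image of $\Bt_0P$.
\end{lemma}
\begin{proof}
We compute in $\Eh(P[1/f])$. Let $H$ be the image of $\St(P)$ in this group; it is invariant under $\GL(P)$. As $P$ embeds in $P[1/f]$, an element of $H$ lying over the identity matrix comes from $\K_2P$. So it suffices to show that ${}^{Y^{-1}}\tilde g\in H$.

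Let $\pi:P^n\to T$ be the cokernel of $Y$. The matrix $g$ induces an automorphism $\mu$ of $T$. The module $T$ is killed by $f$, so it is finitely generated over $P_0$. It is flat over $P_0$, because $Y$ remains injective modulo every ideal of $P_0$. Hence $T\oplus Q\cong P_0^{\,d}$ for some $P_0$-module $Q$. Consider the exact sequence
$$0\longrightarrow P\otimes_{P_0}T\xrightarrow{\ y\otimes1-1\otimes y\ }P\otimes_{P_0}T\longrightarrow T\longrightarrow0.$$
Add the identity map of $(P\otimes_{P_0} Q)\oplus P^d$ to its first arrow, and put $m=2d$. We obtain an injective $m\times m$ matrix $Y'$ with cokernel $\pi':P^m\to T$. It is invertible over $P[1/f]$. The matrix $h=(\mu\oplus1_Q)\oplus(\mu\oplus1_Q)^{-1}$ is elementary, commutes with $Y'$, and satisfies $\pi'h=\mu\pi'$. Let $\tilde h\in H$ be a lift of $1_n\oplus h$, and put $w=\tilde g\tilde h$.

Choose matrices $a,b$ over $P$ with $\pi a=\pi'$ and $\pi'b=\pi$. The matrices
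$$X_1=\begin{pmatrix}Y&-a\\0&1\end{pmatrix},\qquad X_2=\begin{pmatrix}1&0\\-b&Y'\end{pmatrix}$$
are injective, and the image of each is the kernel of $(\pi,\pi'):P^{n+m}\to T$. Therefore $X_1^{-1}X_2\in\GL(P)$. Since $\pi(a-gah^{-1})=0$, we have $a-gah^{-1}=Yz$ for a matrix $z$ over $P$. Likewise $b-hbg^{-1}=Y'z'$.

By Lemma \ref{l:basic}(c) we have $u(a)wu(-a)=u(Yz)w$ and $l(b)wl(-b)=l(Y'z')w$. Conjugate these by $(Y\oplus1)^{-1}$ and $(1\oplus Y')^{-1}$ respectively. Parts (a) and (c) of the same lemma give
$${}^{X_1^{-1}}w=u(z)\cdot{}^{Y^{-1}}\tilde g\cdot\tilde h,\qquad {}^{X_2^{-1}}w=l(z')\,w.$$
The second element lies in $H$. The first is its image under $X_1^{-1}X_2$, so it lies in $H$ too. Hence ${}^{Y^{-1}}\tilde g\in H$.
\end{proof}

The matrix $Y$ will come from a cyclic vector, much as in Sklyanin's separation of variables \cite{Skl95}. Let $n\ge3$ be odd, and let $v_1,\ldots,v_n$ be the standard basis. Let $\Pi\in\E_n(\Z)$ be the permutation matrix $v_1\mapsto v_2\mapsto\cdots\mapsto v_n\mapsto v_1$, and put
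$$D=\Pi+\diag(t^{n-1},t^{n-2},\ldots,t,0).$$
The matrix $\Pi^{-1}D$ is unitriangular with respect to the ordering $v_n,v_1,\ldots,v_{n-1}$, so $D\in\E_n(\Z[t])$.

\begin{lemma}\label{l:krylov}
Let $P=\Z[t,y_1,\ldots,y_r]$ and $W=e_{i_1j_1}(y_1)\cdots e_{i_rj_r}(y_r)\in\E_n(P)$, where the last $n-1$ index pairs are $(1,n),\ldots,(n-1,n)$. Put $g=DW$ and
$$f=\det(v_n,gv_n,\ldots,g^{n-1}v_n).$$
Then $P=P_0[y_r]$ for a polynomial ring $P_0$ over $\Z$ such that $f$ is monic in $y_r$ up to sign.
\end{lemma}
\begin{proof}
Put $\omega_k=v_n\wedge gv_n\wedge\cdots\wedge g^{k-1}v_n$, so that $\omega_{k+1}=v_n\wedge(\bigwedge^kg)\omega_k$. Let $1\le k<n$. The $j$-th column of $D$ has degree $n-j$. Hence $\bigwedge^kD$ has degree $d_k=(n-1)+\cdots+(n-k)$ in $t$, and its leading coefficient is the coordinate projection onto $v_1\wedge\cdots\wedge v_k$. Let $\Delta_k$ be the minor of $W$ with rows $1,\ldots,k$ and columns $1,\ldots,k-1,n$. By induction,
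$$\omega_{k+1}=\pm t^{d_1+\cdots+d_k}\Delta_1\cdots\Delta_k\;v_n\wedge v_1\wedge\cdots\wedge v_k+(\text{terms of lower degree in }t).$$

Setting the last $n-1$ variables $y_l$ equal to 1 and the others to 0 gives $\Delta_k=1$, so $\Delta_k\ne0$. Moreover, $\bigwedge^ke_{ij}(y)=1+yN_{ij}$, where $N_{ij}$ sends each basis vector to zero or to a basis vector up to sign. The coefficient of a monomial in $\bigwedge^kW$ is either zero or a product of such operators. So all coefficients of $\Delta_k$ lie in $\{0,\pm1\}$. It follows that the leading coefficient of $f$ in the lexicographic order with $t>y_1>\cdots>y_r$ is $\pm1$.

Now apply Nagata's change of variables. Take $N>\max(1,\deg f)$, and let $P_0$ be generated by $t-y_r^{N^r}$ and the elements $y_l-y_r^{N^{r-l}}$ with $1\le l<r$. The monomials of $f$ become monic polynomials in $y_r$ over $P_0$, whose degrees are distinct and follow the lexicographic order.
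\end{proof}

\begin{theorem}\label{t:comm}
Let $R$ be a commutative ring. Then every element of $\K_2R$ has the form $A\star B$ with commuting $A,B\in\E(R)$. In particular, $\Bt_0R=0$.
\end{theorem}
\begin{proof}
Let $\xi=x_{i_1j_1}(a_1)\cdots x_{i_rj_r}(a_r)\in\K_2R$. Choose an odd $n\ge3$ bounding all indices. After appending the trivial factors $x_{in}(0)$, we may use the notation of Lemma \ref{l:krylov}. Define $\varphi:P\to R$ by $t\mapsto0$ and $y_l\mapsto a_l$. Choose a lift $\tilde D\in\St(\Z[t])$ of $D$, and put
$$\tilde\Pi=\tilde D(0),\qquad\tilde g=\tilde D\,x_{i_1j_1}(y_1)\cdots x_{i_rj_r}(y_r).$$
Then $\varphi(\tilde g)=\tilde\Pi\xi$ and $\varphi(g)=\Pi$.

Let $Y=(v_n,gv_n,\ldots,g^{n-1}v_n)$. We have $\varphi(Y)=\Pi^{-1}$, so $\varphi(f)=1$ and $\varphi$ extends to $P[1/f]$. Write the characteristic polynomial of $g$ as $X^n-c_nX^{n-1}-\cdots-c_2X-1$. By the Cayley--Hamilton theorem, $gY=YC$, where the companion matrix $C$ is the image of
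$$\tilde C=x_{21}(c_2)\cdots x_{n1}(c_n)\,\tilde\Pi.$$
The characteristic polynomial of $\Pi$ is $X^n-1$, so $\varphi(\tilde C)=\tilde\Pi$. Therefore
$$\varphi\bigl({}^{Y^{-1}}\tilde g\cdot\tilde C^{-1}\bigr)={}^{\Pi}(\tilde\Pi\xi)\,\tilde\Pi^{-1}=\xi.$$
By Lemmas \ref{l:monic} and \ref{l:krylov}, the class of $\xi$ in $\Bt_0R$ comes from $\Bt_0P$. But $\K_2P=\K_2\Z$ by \cite[\S6, Theorem 8]{Qui73}, and this group is generated by the Milnor element $\{-1,-1\}$ \cite[Corollary 10.2]{Mil71}. Thus $\xi\in\M_0R$, and Lemma \ref{l:basic}(b) completes the proof.
\end{proof}

\section{Homotopy invariance}

\noindent
Theorem \ref{t:comm} has a consequence for arbitrary rings, which will be used in Section \ref{s:modular}. Let $\mathcal C_\Lambda$ be the category of perfect complexes over $\Lambda[x,y]$ that become acyclic after inverting $x$, and also after inverting $y$.

\begin{lemma}\label{l:K0}
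The group $\K_0(\mathcal C_\Lambda)$ is generated by the classes of modules $T$ that are finitely generated projective over $\Lambda$, and on which $x$ and $y$ act nilpotently.
\end{lemma}
\begin{proof}
Let $X\in\mathcal C_\Lambda$. For some $N$, both $x^N$ and $y^N$ act as zero on $X$ in the derived category. Then $X$ is a direct summand of its tensor product with the Koszul complex on $x^N,y^N$, so it is perfect over $\Lambda$. Suppose that over $\Lambda$ it is represented by finitely generated projective modules in homological degrees $a,\ldots,b$. If $a=b$, then $X$ is a shift of a module of the required kind.

Let $a<b$. As $x^N$ and $y^N$ vanish on $X$, every morphism $\Lambda[x,y][a]\to X$ factors through $F[a]$, where $F=\Lambda[x,y]/(x^N,y^N)$. So there is a morphism $F^r[a]\to X$ that is onto on $\HH_a$. Over $\Lambda$, its cone is represented in degrees $a+1,\ldots,b$. We finish by induction on $b-a$.
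\end{proof}

We use two standard results. The first is the fundamental theorem \cite[III.3 and V.8]{Wei13}. For any ring $\Gamma$ and $i\ge0$ it gives a natural decomposition
$$\K_i(\Gamma[x^{\pm1}])=\K_i(\Gamma[x])\oplus\K_{i-1}\Gamma\oplus\ker\bigl(\K_i(\Gamma[x^{-1}])\to\K_i\Gamma\bigr).$$
We write $p_x$ for the projection onto the last summand. The second is the localization theorem \cite{TT90,Nee92,Sch11}. Inverting a central element gives a long exact sequence of nonconnective K-groups, whose third term is the K-theory of the perfect complexes that become acyclic. This also holds for complexes already supported on another central element. Both results are natural for tensoring with a bimodule that is finitely generated projective over the target ring.

\begin{theorem}\label{t:homotopy}
Let $\Lambda$ be a ring and $\eta\in\K_2(\Lambda[t])$. Then $\eta(1)\eta(0)^{-1}$ is a Milnor element. Consequently $\Bt_0\Lambda\cong\Bt_0(\Lambda[t])$.
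\end{theorem}
\begin{proof}
Put $\Omega_\Lambda=\Lambda[x^{\pm1},y^{\pm1}]$. Let $N_\Lambda\le\K_2\Omega_\Lambda$ be generated by the images of $\K_2(\Lambda[x^{\pm1},y])$ and $\K_2(\Lambda[x,y^{\pm1}])$.

For $i=0,1$, the $i$-th K-group of perfect $\Gamma[y]$-complexes supported on $y=0$ is $Q_i(\Gamma)=\K_{i+1}(\Gamma[y^{\pm1}])/\K_{i+1}(\Gamma[y])$. It is a natural direct summand of $\K_{i+1}(\Gamma[y^{\pm1}])$, so $Q_i(\Lambda[x])\to Q_i(\Lambda[x^{\pm1}])$ is injective. Localization at $x$ now gives a natural isomorphism
\begin{equation}\label{eq:loc}
\K_0(\mathcal C_\Lambda)\cong Q_1(\Lambda[x^{\pm1}])/Q_1(\Lambda[x])=\K_2\Omega_\Lambda/N_\Lambda.
\end{equation}

A module $T$ as in Lemma \ref{l:K0} is an $(S,\Lambda)$-bimodule for a commutative ring $S=\Z[\alpha,\beta]/(\alpha^N,\beta^N)$, where $\alpha$ and $\beta$ act as $x$ and $y$. The functor $-\otimes_ST$ sends $S$, viewed as an object of $\mathcal C_S$, to $T$. By \eqref{eq:loc}, the group $\K_2\Omega_\Lambda$ is therefore generated by $N_\Lambda$ and the images of the resulting maps $\K_2\Omega_S\to\K_2\Omega_\Lambda$. Each of these maps is induced by a group homomorphism $\E(\Omega_S)\to\E(\Omega_\Lambda)$. By Theorem \ref{t:comm}, its image consists of Milnor elements.

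The map $p_xp_y$ kills $N_\Lambda$ and preserves each of those images. So its image lies in $\M_0\Omega_\Lambda$. It fixes $\eta(x^{-1}y^{-1})\eta(0)^{-1}$, and setting $x=y=1$ gives the first assertion. For the second, apply the first to $\eta(st)$ over the ring $\Lambda[t]$, with $s$ as the variable.
\end{proof}

\section{Group rings}

\noindent
Let $G$ be a group and $R$ a commutative ring. We construct an invariant of $\K_2(RG)$ from the CP extension $1\to Z\to\tilde G\to G\to1$ of Lemma \ref{l:cover}, identifying $Z$ with $\Bt_0(G)$.

Choose a surjection $P\to R$ from a polynomial ring over $\Z$, and put $\Gamma=P\tilde G$. Let $\mathfrak b$ be the kernel of the augmentation $PZ\to R$. Then $\mathfrak a=\mathfrak b\Gamma$ is the kernel of $\Gamma\to RG$. Let $\epsilon:\Gamma\to R$ be the augmentation. Choose a set-theoretic section $\sigma:G\to\tilde G$, and define a $P$-linear map
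$$\lambda:\Gamma\to R\otimes Z,\qquad\lambda(z\sigma(g))=1\otimes z\quad(z\in Z,\ g\in G).$$
For all $\gamma\in\tilde G$ we have $\lambda((z-1)\gamma)=1\otimes z$. The ideal $\mathfrak a$ is spanned by these elements $(z-1)\gamma$ and by $\ker(P\to R)\Gamma$. Hence
\begin{equation}\label{eq:lambda}
\lambda(\alpha x)=\lambda(x\alpha)=\epsilon(\alpha)\lambda(x)\qquad(x\in\mathfrak a,\ \alpha\in\Gamma).
\end{equation}

For an invertible matrix $X\equiv1\pmod{\mathfrak a}$, put $\delta(X)=\lambda(\tr(X-1))$. By \eqref{eq:lambda}, $\delta$ is a homomorphism that is invariant under conjugation by $\GL(\Gamma)$. It vanishes on $e_{ij}(\mathfrak a)$. So we obtain a well defined homomorphism
$$\theta:\K_2(RG)\to R\otimes Z,\qquad\theta(\xi)=\delta(\Phi(\tilde\xi)),$$
where $\tilde\xi\in\St(\Gamma)$ is any lift of $\xi$. Applying $\lambda$ to coefficients, we extend $\delta$ to a homomorphism on invertible matrices over $\Gamma[[t]]$ that are congruent to 1 modulo $\mathfrak a[[t]]$.

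The next lemma is where the CP property enters. Its proof borrows from Oliver's use of logarithms \cite{Oli80}, and from the successive approximations used for noncommutative Witt vectors \cite{Hes97}.

\begin{lemma}\label{l:series}
Let $v$ be a commutator in $\GL_n(\Gamma[[t]])$ with $v\equiv1\pmod{t\mathfrak a[[t]]}$. Then $\delta(v)=0$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the ring of $n\times n$ matrices over $\Gamma$, and let $[\mathcal A,\mathcal A]$ be the additive span of all $pq-qp$. The trace identifies $\bar{\mathcal A}=\mathcal A/[\mathcal A,\mathcal A]$ with the free $P$-module on the conjugacy classes of $\tilde G$. The group $Z$ acts freely on these classes. Indeed, if ${}^h\gamma=z\gamma$, then $h$ and $\gamma$ commute modulo $Z$, so $z=[h,\gamma]=1$. Hence $\bar{\mathcal A}$ is torsion-free and free over $PZ$. In particular, $[\mathcal A,\mathcal A]$ is a direct summand of the $PZ$-module $\mathcal A$, and
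\begin{equation}\label{eq:pure}
\mathfrak b\mathcal A\cap[\mathcal A,\mathcal A]=\mathfrak b[\mathcal A,\mathcal A].
\end{equation}

For a unit $w$ of $\mathcal A[[t]]$, let $\ell(w)\in\bar{\mathcal A}[[t]]$ be the class of $w^{-1}\,dw/dt$. The map $\ell$ is a homomorphism to an abelian group, so $\ell(v)=0$.

Suppose that $w=1+t^kx+\cdots$ lies in $1+t^k(\mathfrak b\mathcal A)[[t]]$, where $k\ge1$, and that $\ell(w)=0$. Then $kx$ vanishes in $\bar{\mathcal A}$, and hence so does $x$. By \eqref{eq:pure} we can write $x=\sum_i(p_iq_i-q_ip_i)$ with $p_i\in\mathfrak b\mathcal A$. Put
$$w_i=(1+t^kp_iq_i)(1+t^kq_ip_i)^{-1}.$$
We have $\ell(w_i)=0$, since $(p_iq_i)^j$ and $(q_ip_i)^j$ agree in $\bar{\mathcal A}$. We have $\delta(w_i)=0$ by \eqref{eq:lambda}. Thus $w\prod_iw_i^{-1}$ satisfies the same hypotheses with $k+1$ in place of $k$, and has the same value of $\delta$. Starting from $w=v$, we conclude that $\delta(v)$ is divisible by every power of $t$.
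\end{proof}

\begin{theorem}\label{t:split}
Let $G$ be a group and $R$ a commutative ring. Then $\theta$ induces a homomorphism $\Bt_0(RG)\to R\otimes\Bt_0(G)$ with $\theta\iota(\xi)=1\otimes\xi$. In particular, $\iota$ embeds $\Bt_0(G)$ as a direct summand of $\Bt_0(\Z G)$.
\end{theorem}
\begin{proof}
Let $A,B\in\E_n(RG)$ commute, and lift them to $\tilde A,\tilde B\in\E_n(\Gamma)$. Applying $\epsilon$ and $\lambda$ to entries, put
$$a=\epsilon(\tilde A),\qquad b=\epsilon(\tilde B),\qquad c=\lambda(\tilde A\tilde B-\tilde B\tilde A).$$
The identity $[X,Y]-1=(XY-YX)X^{-1}Y^{-1}$ and \eqref{eq:lambda} give
$$\theta(A\star B)=\tr(ca^{-1}b^{-1}),\qquad\delta\bigl([1-t\tilde A,\tilde B]\bigr)=-\sum_{k\ge0}\tr(ca^kb^{-1})\,t^{k+1}.$$
By Lemma \ref{l:series}, $\tr(ca^kb^{-1})=0$ for all $k\ge0$. The matrix $a$ is invertible over the commutative ring $R$, so $a^{-1}$ is a polynomial in $a$ with coefficients in $R$. Hence $\theta(A\star B)=0$, and $\theta$ factors through $\Bt_0(RG)$.

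Let $\xi=\prod_i(g_i\cwedge h_i)^{\pm1}\in\Bt_0(G)$. Then $\iota(\xi)$ is the image of $\prod_i(\tilde g_i\star\tilde h_i)^{\pm1}\in\Eh(\Gamma)$, where $\tilde g_i,\tilde h_i\in\tilde G$ are lifts. This element lies over the $1\times1$ matrix $\tau(\xi)$. So $\theta\iota(\xi)=\lambda(\tau(\xi)-1)=1\otimes\xi$.
\end{proof}

\begin{corollary}\label{c:counter}
Bass' problem has a negative answer. More precisely, $\K_2(RG)$ is not generated by Milnor elements whenever $R\otimes\Bt_0(G)\ne0$.
\end{corollary}

For instance, there are groups $G$ of order 64 with $\Bt_0(G)\cong\Z/2\Z$ \cite{Chu10,Mor12}, and then $\F_2G$ is a finite local counterexample. If $G$ is a closed orientable surface group of genus at least two, then its abelian subgroups are cyclic and $\Bt_0(G)\cong\Z$. In this case $RG$ is a counterexample for every nonzero $R$.

The direct summand in Theorem \ref{t:split} can be proper.

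\begin{example}\label{e:notonto}
Let $H$ be a group of order 243 with $\Bt_0(H)\cong\Z/3\Z$, see \cite[Section 8]{Mor12}, and let $G=C_2\times H$. By the K\"unneth formula, $\Bt_0(G)\cong\Z/3\Z$. The ring $\Z G$ is the fibre product of two copies of $\Z H$ over $\F_2H$. The latter ring is finite and semisimple, so $\K_2(\F_2H)=0$. The Mayer--Vietoris sequence \cite[Theorem 6.4]{Mil71} shows that $\K_2(\Z G)$ maps onto $\K_2(\Z H)\times\K_2(\Z H)$. By Theorem \ref{t:split}, $\Bt_0(\Z G)$ maps onto $(\Z/3\Z)^2$.
\end{example}

\section{Nilpotent groups of class 2}

\noindent
In this section we determine which groups occur as $\Bt_0\Lambda$. We begin with a class of groups for which $\iota$ is bijective.

\begin{proposition}\label{p:nilp}
If $G$ is a torsion-free nilpotent group, then $\iota:\Bt_0(G)\to\Bt_0(\Z G)$ is an isomorphism.
\end{proposition}
\begin{proof}
The functor $\Bt_0$ commutes with direct limits \cite[Proposition 3.6]{Mor12}. So we may assume that $G$ is finitely generated, and hence poly-$\Z$. Let $h_2(G)$ be the second homology group of $BG$ with coefficients in the K-theory spectrum of $\Z$. For poly-$\Z$ groups, the assembly map $h_2(G)\to\K_2(\Z G)$ is an isomorphism \cite{Wal78}.

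The Atiyah--Hirzebruch spectral sequence gives a natural surjection $h_2(G)\to\HH_2(G,\Z)$. Its kernel comes from the 1-skeleton of $BG$, so it is generated by the images of $h_2(C)$ for cyclic $C\le G$. Hence the kernel of $h_2(G)\to\Bt_0(G)$ is generated by the images of $h_2(C)$ for abelian $C\le G$. By Theorem \ref{t:comm}, these are mapped into $\M_0(\Z G)$.

Thus $\Bt_0(\Z G)$ is a quotient of the finitely generated abelian group $\Bt_0(G)$. It also maps onto $\Bt_0(G)$ by $\theta$. Finitely generated abelian groups are Hopfian, so $\theta$ is bijective, and therefore so is $\iota$.
\end{proof}

The following construction is a class 2 analogue of the Bestvina--Brady groups \cite{BB97}. We compute its multiplier by the method of \cite{Bog88} and \cite[Section 5]{Mor12}, in the form given in \cite[Section 3]{Mor26}.

\begin{proposition}\label{p:complex}
For every simplicial complex $X$ there is a torsion-free nilpotent group $G$ of class at most 2 with $\Bt_0(G)\cong\HH_1(X,\Z)$. If $X$ is finite, then $G$ is finitely generated.
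\end{proposition}
\begin{proof}
Let $X'$ be the barycentric subdivision of $X$. Let $V_0$ be free abelian on the vertices $v_i$ of $X'$, and let $V$ be the kernel of the coordinate sum $V_0\to\Z$. Identify an oriented edge $(i,j)$ with $v_i\wedge v_j$. The group $C_1$ of 1-chains of $X'$ then becomes a direct summand of $\bigwedge^2V_0$. The subgroup $\bigwedge^2V$ is the kernel of the contraction $v_i\wedge v_j\mapsto v_j-v_i$. So $L=C_1\cap\bigwedge^2V$ is the group of 1-cycles, and $W=(\bigwedge^2V)/L$ is torsion-free.

Choose a bilinear map $\beta:V\times V\to W$ with $\beta(x,y)-\beta(y,x)=x\wedge y+L$. Let $G$ be the central extension of $V$ by $W$ with cocycle $\beta$. Let $D\le L$ be generated by the elements of $L$ of the form $x\wedge y$ with $x,y\in V$. We have $\gamma_2(G)=W\le Z(G)$. By \cite[Section 5]{Mor12}, the rule $\bar g\wedge\bar h\mapsto g\cwedge h$ defines an epimorphism $\bigwedge^2V\to G\cwedge G$, and it kills $D$. Conversely, $(g,h)\mapsto\bar g\wedge\bar h+D$ satisfies the defining relations of $G\cwedge G$. Hence $G\cwedge G\cong(\bigwedge^2V)/D$ and $\Bt_0(G)\cong L/D$.

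It remains to show that $D$ is the group of 1-boundaries. The boundary of a triangle $(i,j,k)$ is $(v_j-v_i)\wedge(v_k-v_i)$, which lies in $D$. Conversely, let $x\wedge y\in L$, where $x=\sum x_iv_i$ and $y=\sum y_iv_i$. The edge $(i,j)$ occurs in this cycle exactly when $(x_i,y_i)$ and $(x_j,y_j)$ are linearly independent. So the cycle is supported on a complete multipartite subgraph of $X'$. In such a graph every circuit of length at least 5 has a chord. Hence $x\wedge y$ is a sum of circuits of lengths 3 and 4.

A circuit of length 3 in $X'$ bounds a triangle. A chordless circuit of length 4 consists of simplices $\sigma_1,\sigma_2,\tau_1,\tau_2$ of $X$ with $\sigma_i\subset\tau_j$ for all $i,j$. It lies in the closed star of the vertex $\tau_1\cap\tau_2$ of $X'$, so it also bounds.
\end{proof}

\begin{theorem}\label{t:realize}
Every abelian group $A$ is isomorphic to $\Bt_0(\Z G)$ for some torsion-free nilpotent group $G$ of class at most 2. If $A$ is finitely generated, then $\Z G$ can be chosen Noetherian.
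\end{theorem}
\begin{proof}
Let $X$ be a triangulated presentation complex of $A$, taken finite if $A$ is finitely generated. Apply Propositions \ref{p:complex} and \ref{p:nilp}. The integral group ring of a finitely generated nilpotent group is Noetherian.
\end{proof}

\section{Modular group algebras of finite $p$-groups}\label{s:modular}

\noindent
Let $\Lambda=\F_p\oplus J$ be a finite $\F_p$-algebra, where $J$ is a nilpotent ideal. Write $\Lambda=\Lambda_0/\mathfrak r$, where $\Lambda_0=\F_p\langle x_1,\ldots,x_d\rangle/(x_1,\ldots,x_d)^N$ is a truncated free algebra and the $x_i$ map into $J$. For a commutative ring $C$, let $U_0(C)$ be the group of elements with constant term 1 in the corresponding truncated free $C$-algebra.

\begin{lemma}\label{l:free}
There are polynomial functions on $U_0$ with integer coefficients whose common zero set in $U_0(C)$ is $\gamma_2(U_0(C))$, for every commutative ring $C$.
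\end{lemma}
\begin{proof}
Consider the nonempty words of length less than $N$. Choose one word in each class under cyclic permutation, and call it reduced. For reduced $w$, put $\gamma_w(c)=1+cw$. Otherwise write $w=ab$ with $ba$ reduced, and put
$$\gamma_w(c)=[1+ca,1+b]=1+c(ab-ba)+(\text{longer words}).$$
The elements $w$ and $ab-ba$ occurring here form a basis in each degree. Fix an order on the words. By induction on the degree, every $v\in U_0(C)$ is uniquely an ordered product $\prod_w\gamma_w(c_w)$, and the $c_w$ are universal integer polynomials in the coefficients of $v$. If $c_w=0$ for all reduced $w$, then $v\in\gamma_2(U_0(C))$.

Conversely, let $v$ be a product of commutators. Lifting this product to a polynomial ring over $\Z$, we may assume that $C$ is torsion-free. Let $\partial$ be the derivation that multiplies each word by its length. The class of $v^{-1}\partial v$ modulo additive commutators is a homomorphism in $v$, so it vanishes. Let $j$ be the least length of a reduced word with $c_w\neq0$, if there is one. The degree $j$ part of that class is $j\sum c_ww$, summed over the reduced words of length $j$. Reduced words are linearly independent modulo additive commutators, so this is a contradiction.
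\end{proof}

Let $k$ be an algebraic closure of $\F_p$. We regard $\mathbf U_0=U_0(k)$ and $\mathbf U=1+J\otimes k$ as connected unipotent groups defined over $\F_p$, with Frobenius map $F$. Their derived groups $\mathbf U_0'$ and $\mathbf U'$ are connected. Let $\mathbf H$ be the kernel of the surjection $\mathbf U_0'\to\mathbf U'$, and let $\mathbf H^\circ$ be its identity component. The finite $p$-group $\pi=\mathbf H/\mathbf H^\circ$ is normal in the connected group $\mathbf U_0'/\mathbf H^\circ$, so it is central there.

Let $q=p^n$. By Lemma \ref{l:free} we have $\mathbf U_0'(\F_q)=\gamma_2(U_0(\F_q))$, and this group maps onto $\gamma_2(\mathbf U(\F_q))$. Lang's theorem therefore gives
\begin{equation}\label{eq:lang}
\mathbf U'(\F_q)/\gamma_2(\mathbf U(\F_q))\cong\pi/(F^n-1)\pi,\qquad\mathbf H(\F_p)/\mathbf H^\circ(\F_p)\cong\pi^F.
\end{equation}

\begin{proposition}\label{p:finite}
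We have $\Bt_0\Lambda\cong\pi^F$. In particular, the order of $\Bt_0\Lambda$ is the index of $\gamma_2(1+J)$ in $\mathbf U'(\F_p)$.
\end{proposition}
\begin{proof}
Theorem \ref{t:homotopy}, applied to the map $\Lambda_0\to\Lambda_0[t]$ with $x_i\mapsto tx_i$, shows that $\Bt_0\Lambda_0=0$. An element $u\in\mathbf H(\F_p)$ is a product of commutators of units, so it has a lift $\tilde u\in\St(\Lambda_0)$. The image of $\tilde u$ in $\St(\Lambda)$ lies in $\K_2\Lambda$, and its class $\psi(u)\in\Bt_0\Lambda$ does not depend on the lift. We show that the homomorphism $\psi:\mathbf H(\F_p)\to\Bt_0\Lambda$ is onto with kernel $\mathbf H^\circ(\F_p)$. Both assertions then follow from \eqref{eq:lang}.

Let $C$ be a commutative $\F_p$-algebra, and let $g$ be a matrix over $\Lambda_0\otimes C$ that is congruent to 1 modulo $\mathfrak r\otimes C$. Then $g$ is uniquely a product of a lower unitriangular matrix, a diagonal matrix $\diag(d_1,\ldots,d_n)$ and an upper unitriangular matrix. Put $\piv(g)=d_1\cdots d_n$. This is compatible with change of $C$. By the relative Whitehead lemma, $g\equiv\piv(g)$ modulo the relative elementary group $\E(\Lambda_0\otimes C,\mathfrak r\otimes C)$. The group $\K_1$ of the local ring $\Lambda_0\otimes k$ is its abelianized unit group \cite[Corollary 2.2.6]{Ros94}. Hence $\piv(g)\in\mathbf H$ whenever $C\subseteq k$ and $g$ is elementary.

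Let $\mathcal N$ be the kernel of $\St(\Lambda_0)\to\St(\Lambda)$. It maps onto $\E(\Lambda_0,\mathfrak r)$. Given $\xi\in\K_2\Lambda$, choose a lift $s\in\St(\Lambda_0)$. After multiplying $s$ by an element of $\mathcal N$, we may assume that $\Phi(s)$ is a $1\times1$ matrix in $\mathbf H(\F_p)$. So $\psi$ is onto.

Let $u\in\mathbf H^\circ(\F_p)$. A connected unipotent group over a perfect field is isomorphic, as a variety, to an affine space over that field \cite[Chapter 14]{Spr98}. So there is a morphism $u(t):\mathbb A^1\to\mathbf H^\circ$ over $\F_p$ with $u(0)=1$ and $u(1)=u$. By Lemma \ref{l:free}, $u(t)$ is a product of commutators in $U_0(\F_p[t])$. It therefore lifts to $\St(\Lambda_0[t])$ and gives an element of $\K_2(\Lambda[t])$. Theorem \ref{t:homotopy} shows that $\psi(u)=\psi(1)=1$.

Conversely, suppose that $\psi(u)=1$. By Lemma \ref{l:basic}(b), $\tilde u$ maps to some $A\star B\in\K_2\Lambda$. Choose $m$ prime to $p$ such that $A^m$ has $p$-power order. Then $A^m-1$ is nilpotent, so $h(t)=1+t(A^m-1)$ is invertible over $\Lambda[t]$. It commutes with $B$. If $\tilde B\in\St(\Lambda)$ lifts $B$, then $\eta={}^{h(t)}\tilde B\,\tilde B^{-1}$ lies in $\K_2(\Lambda[t])$, with $\eta(0)=1$ and $\eta(1)=(A\star B)^m$.

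Lift $\eta$ to $s(t)\in\St(\Lambda_0[t])$. Replacing $s(t)$ by $s(0)^{-1}s(t)$, we may assume that $s(0)=1$. The element $\nu=s(1)^{-1}\tilde u^m$ lies in $\mathcal N$, so it is a product of conjugates of elements $x_{ij}(a)$ with $a\in\mathfrak r$. Replace each $a$ by $ta$ to obtain $\nu(t)$. Then $\piv(\Phi(s(t)\nu(t)))$ is a morphism $\mathbb A^1\to\mathbf H$ that joins 1 to $u^m$. Hence $u^m\in\mathbf H^\circ$. As $u$ has $p$-power order, $u\in\mathbf H^\circ$.
\end{proof}

Now let $\Lambda=\F_pG$, where $G$ is a finite $p$-group, and let $J$ be the augmentation ideal. Building on \cite{Oli80}, Garc\'ia-Rodr\'iguez, Jaikin-Zapirain and Jezernik \cite[Theorem 5(2)]{GJJ17} proved that
\begin{equation}\label{eq:gjj}
\mathbf U'(\F_q)/\gamma_2(\mathbf U(\F_q))\cong\B_0(G)\qquad\text{for every }q=p^n.
\end{equation}

\begin{theorem}\label{t:modular}
Let $G$ be a finite $p$-group. Then $\iota:\Bt_0(G)\to\Bt_0(\F_pG)$ is an isomorphism. Consequently $\B_0(G)$ is naturally isomorphic to the group of homomorphisms $\K_2(\F_pG)\to\QZ$ that vanish on all Milnor elements.
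\end{theorem}
\begin{proof}
Compare \eqref{eq:lang} with \eqref{eq:gjj}. Choosing $n$ such that $F^n$ acts trivially on $\pi$, we get $\pi\cong\B_0(G)$. The case $n=1$ then shows that $F$ acts trivially on $\pi$. By Proposition \ref{p:finite} and \cite[Theorem 3.2]{Mor12}, the finite abelian $p$-groups $\Bt_0(\F_pG)$ and $\Bt_0(G)$ are abstractly isomorphic.

By Theorem \ref{t:split} with $R=\F_p$, the map $\iota$ induces an injection of their Frattini quotients. These quotients have the same order, so the injection is a bijection. Hence $\iota$ is onto, and therefore bijective. The last assertion follows by duality.
\end{proof}

\end{document}
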